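\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HL}[1]{\mathcal{H}^{\mathcal{L}}_{#1}}
\newcommand{\PGL}{\mathrm{PGL}}

\title[Hilbert scheme of linearly normal curves]
{A short proof of the existence and reducibility theorem for the Hilbert scheme
of linearly normal curves of degree $d\ge g+r-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HL{d,g,r}$ be the Hilbert scheme of smooth linearly normal curves of degree
$d$ and genus $g$ in $\PP^r$, $r\ge3$. For $g+r-3\le d\le g+r$, Keem determined
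when $\HL{d,g,r}$ is non-empty and when it is reducible. We give a short proof of
the whole classification, including the cases which he quotes from earlier work.
The main step is a single existence lemma, valid for all $r\ge 3$ both inside and
outside the Brill--Noether range. It is proved by differentiating a meromorphic
function with respect to the branch points of a covering of $\PP^1$ and applying
the Riemann--Roch formula.
\end{abstract}
\maketitle

\section{Overview, preliminaries and set-up}

Fix integers $d$, $g\ge0$ and $r\ge3$. The smooth, irreducible, non-degenerate
complex curves of degree $d$ and genus $g$ in $\PP^r$ form an open subscheme
$\mathcal{H}_{d,g,r}$ of the Hilbert scheme. We write $\HL{d,g,r}$ for the union of
its components which contain a linearly normal curve. Such a curve has index of
speciality
\[
\alpha:=g-d+r .
\]

The Modified Assertion of Severi predicts that a non-empty $\HL{d,g,r}$ is
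irreducible when $\rho:=g-(r+1)\alpha\ge0$. Ballico, Fontanari and Keem \cite{BFK}
proved irreducibility for $\alpha\le2$, and for $\alpha=3$ with $g\ge2r+3$.
Building on this and on earlier studies of curves in $\PP^3$ and $\PP^4$, Keem
completed the picture for $\alpha\le3$ as follows; see
\cite[Theorems 1.1, 2.1, 3.7, 3.9, Corollary 3.10 and Remark 3.1]{K1}.

\begin{thm}[Keem]\label{main}
Let $r\ge3$.
\begin{enumerate}
\item $\HL{g+r,g,r}$ is non-empty and irreducible.
\item $\HL{g+r-1,g,r}\ne\emptyset$ if and only if $g\ge r+1$. It is then
irreducible.
\item $\HL{g+r-2,g,r}\ne\emptyset$ if and only if $g\ge r+3$. It is then
irreducible and generically smooth, and its dimension and number of moduli are the
expected ones.
\item $\HL{g+r-3,g,r}\ne\emptyset$ if and only if $g=r+5$, or $g=r+6$ and $r\le9$,
or $g\ge r+7$.
\item $\HL{g+r-3,g,r}$ is reducible if and only if $r+7\le g\le2r+2$ or
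$(g,r)\in\{(9,4),(10,5)\}$. If $r+7\le g\le 2r+2$, then for each
$4\le k\le(g-r+1)/2$ some component dominates the $k$-gonal locus
$\M^1_{g,k}\subset\M_g$.
\end{enumerate}
\end{thm}

The proof in \cite{K1} obtains its curves from different sources in different
ranges. These include the embedding theorem of Brill--Noether theory, several
theorems on linear series on general $k$-gonal curves, a theorem of Arbarello and
Cornalba on the position of nodes, and the very ampleness theorem of d'Almeida and
Hirschowitz. It also depends on the classification of extremal curves and on
separate papers for $r=3,4$.

In this paper we prove Theorem \ref{main} without any of these. We keep the
strategy of \cite{BFK,K1}, which is to pass to the residual series, and simplify it
at two points. First, one elementary lemma gives every existence statement except
the one for $\alpha=3$, $g=r+6$. Second, the long analysis of the cases $g=r+7$ and
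$g=r+8$ is replaced by one example. It suffices to find a single curve whose
residual net does not map it to a conic, and we never need to know which component
contains that curve.

The rest of this section fixes the notation and states the classical facts that we
use. Section 2 contains the existence lemma and the cases $\alpha\le2$, and
Section 3 treats $\alpha=3$. The finer counts of components and of moduli made in
\cite{K1} for $\alpha=3$, $r+6\le g\le r+8$ are not needed for Theorem \ref{main},
and we do not revisit them.

\medskip
If $g\le1$, the only linearly normal curves are the rational and the elliptic
normal curves. They have $\alpha=0$ and form irreducible families, so from now on
$g\ge2$. We denote by $C_m$ the variety of effective divisors of degree $m$ on a
curve $C$, and we put
\[
e:=2g-2-d=g-r+\alpha-2 .
\]
Let $C$ be a smooth curve of genus $g$ and $E$ a divisor class of degree $e$. We
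call the pair $(C,E)$ \emph{good} if
\begin{equation}\label{good}
h^0(E)=h^0(E+P)=\alpha\qquad\text{for all }P\in C_2 .
\end{equation}
By Riemann--Roch, this says exactly that $|K_C-E|$ is a very ample $g^r_d$. In a
family of pairs with $h^0(E)\ge\alpha$, goodness is an open condition, by
semicontinuity and the compactness of $C_2$.

Let $\W$ be the moduli space of good pairs, a locally closed subset of the
universal Picard variety over $\M_g$. The linearly normal curves form a dense open
subset of $\HL{d,g,r}$. The connected group $\PGL(r+1)$ acts on this subset with
finite stabilizers, and the quotient is $\W$. So \emph{the components of
$\HL{d,g,r}$ correspond bijectively to those of $\W$}, and their dimensions differ
by $\dim\PGL(r+1)$.

Apart from textbook material, we use only the following facts, which are also
basic to \cite{BFK,K1}. See \cite[Ch.~XXI]{ACG} and \cite{AC2,AC3}; the
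irreducibility in (3) is Harris's theorem \cite{H}.

\begin{prop}\label{facts}
\begin{enumerate}
\item Every component of $\W$ has dimension at least $\lambda:=3g-3+\rho$.
\item For $2\le k\le g+1$, the space $\G^1_k$ of genus $g$ curves with a pencil of
degree $k$ is irreducible of dimension $2g+2k-5$. Its image $\M^1_{g,k}$ in $\M_g$
has dimension $\min(3g-3,\,2g+2k-5)$.
\item For $0\le\gamma\le\binom{m-1}{2}$, the Severi variety $\Sigma_{m,\gamma}$ of
integral plane curves of degree $m$ and geometric genus $\gamma$ is irreducible of
dimension $3m+\gamma-1$.
\end{enumerate}
\end{prop}

Part (1) is the usual lower bound $\chi(N_{C/\PP^r})=\lambda+\dim\PGL(r+1)$ for the
dimension of the Hilbert scheme, and this number is the \emph{expected dimension}.
The \emph{number of moduli} of a component is the dimension of its image in $\M_g$.
Its expected value is $\min(3g-3,\lambda)$.

\section{Existence and irreducibility of $\HL{d,g,r}$ for $d\ge g+r-2$}

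We begin with the existence lemma, which holds for every $\alpha\ge0$.

\begin{lem}\label{key}
Suppose that $e=(\alpha-1)k+\delta$, where either $k\ge4$ and $\delta\ge0$, or
$k=3$ and $\delta=0$. Then there is a good pair $(C,(\alpha-1)A+\Delta)$ in which
$A$ is a fibre of a covering $C\to\PP^1$ of degree $k$ and $\Delta\in C_\delta$.
\end{lem}

\begin{proof}
Put $w=2g+2k-2$. By Riemann's existence theorem there is a holomorphic family of
simply branched coverings $x\colon C_t\to\PP^1$ of degree $k$ and genus $g$, whose
branch points $t=(t_1,\dots,t_w)$ range over a small polydisc $T\subset\CC^w$. Let
$A=x^*(\infty)$, and let $R=R_1+\dots+R_w$ be the ramification divisor, with
$x(R_i)=t_i$. Fix distinct numbers $a_1,\dots,a_\delta\in\CC$ away from the branch
points, and let $\Delta$ consist of one point over each $a_l$, chosen
holomorphically in $t$. Put $E=(\alpha-1)A+\Delta$. Viewed as a space of meromorphic
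functions, $H^0(E)$ contains the $\alpha$-dimensional space $V$ of polynomials in
$x$ of degree less than $\alpha$.

Suppose that no pair $(C_t,E)$ is good. Then for each $t$ there are
\[
P\in(C_t)_2\qquad\text{and}\qquad y\in H^0(E+P)\setminus V .
\]
After replacing $T$ by a smaller polydisc, we may take $P$ and $y$ to depend
holomorphically on $t$. Indeed, the analytic set
$\{(t,P):h^0(E+P)>\alpha\}$ maps onto $T$, so by Sard's theorem it has a section
over some open set. On a smaller open set $h^0(E+P)$ is constant, and there the
spaces $H^0(E+P)$ form a vector bundle. We shall show that the derivatives of $y$
give more functions than Riemann--Roch allows.

\smallskip
\emph{Step 1: $x$ and $y$ generate the function field of $C_t$.}
The divisor $\Delta$ has at most one point in each fibre of $x$. By the hypothesis
on $(k,\delta)$, it follows that $\Delta+P$ contains no whole fibre. Hence
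$H^0(E+P)\cap\CC(x)=V$, and so $y\notin\CC(x)$. Moreover, $x$ has no factorization
$C_t\to C'\to\PP^1$ into maps of degree at least $2$: over a branch point of
$C'\to\PP^1$ the fibre of $x$ would have at most $k-2$ points, contrary to simple
branching. This proves the claim.

\smallskip
\emph{Step 2: the poles of the derivatives.}
On the total space of the family, let $\partial_j$ denote differentiation with
respect to $t_j$ with $x$ held fixed. This vector field is holomorphic off $R$. Near
$R_i$ we use coordinates $(z,t)$ with $x=t_i+z^2$, in which
\begin{equation}\label{field}
\partial_i=\frac{\partial}{\partial t_i}-\frac1{2z}\frac{\partial}{\partial z},
\qquad
\partial_j=\frac{\partial}{\partial t_j}\quad(j\ne i).
\end{equation}
Thus $\partial_j$ has only a simple pole, along $R_j$. It annihilates the local
equations $1/x$ and $x-a_l$ of $A$ and $\Delta$. By the quotient rule,
\[
\partial_jy\in H^0(E+2P+R)\qquad(1\le j\le w).
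\]

\smallskip
\emph{Step 3: the derivatives are independent modulo $V+\CC y$.}
Shrink $T$ so that near $R_i$ the function $y$ has no poles off $R_i$, and expand
$y=\sum c_\nu(t)z^\nu$ there. By Step 1, $y$ is not even in $z$, since $x$ is. Let
$\nu$ be the least odd integer with $c_\nu\not\equiv0$. By \eqref{field}, the
coefficient of $z^{\nu-2}$ in $\partial_iy$ is $-\nu c_\nu/2$. The same coefficient
is zero in $\partial_jy$ for $j\ne i$, in $y$, and in every element of $V$. This
applies to each $i$, so for general $t$ the claim holds and
\[
h^0(E+2P+R)\ge\alpha+1+w .
\]

\smallskip
On the other hand $R\sim K_{C_t}+2A$, so that
$E+2P+R\sim K_{C_t}+(\alpha+1)A+\Delta+2P$ is non-special. Therefore
\[
h^0(E+2P+R)=(e+4+w)+1-g=\alpha+3-r+w .
\]
Comparing the two formulas gives $r\le2$, a contradiction.
\end{proof}

\begin{rmk}
What Lemma \ref{key} contributes is its proof. The corresponding tool in \cite{K1},
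and again in \cite{K2}, is a proposition of Coppens, Keem and Martens
\cite[Proposition 1.1]{CKM}. Applied to $\Delta+P$, that proposition requires
$2k<g+2$ and $\delta\le r-3$. For $k\ge4$ the lemma can also be deduced from the much
more general embedding theorem of \cite{CJLLV}, which is proved by degeneration.
The argument above is an adaptation, in coordinates, of the classical first-order
bound on the dimension of a family of curves on a surface, as used by Zariski and by
Arbarello and Cornalba \cite{AC2,AC3}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main} (1)--(3)]
\emph{Existence.}
For $\alpha=0$ we have $e=g-r-2$, and Lemma \ref{key} applies with
$(k,\delta)=(r+2,g)$.

For $\alpha=1$, the class $E$ of a good pair is effective, so $e=g-r-1\ge0$.
Conversely, if $e\ge0$ the lemma applies with $(k,\delta)=(4,e)$.

For $\alpha=2$, a good pair has $e=g-r\ge3$. Otherwise $|E|$ would be a $g^1_2$,
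and $P\in|E|$ would violate \eqref{good}. Conversely, if $e\ge3$ the lemma applies
with $(k,\delta)=(e,0)$.

\smallskip
\emph{Irreducibility.}
For $\alpha=0,1,2$, the space $\W$ is an open subset of the universal Picard
variety, of the universal $e$-th symmetric product, and of $\G^1_e$, respectively.
All three are irreducible. For $\alpha=2$ we have $\lambda=2g+2e-5$, so Proposition
\ref{facts}\,(2) also gives the dimension and the number of moduli.

\smallskip
\emph{Smoothness for $\alpha=2$.}
We recall a standard argument (cf.\ \cite{AC1}). Let $C\subset\PP^r$ be linearly
normal, with normal bundle $N$ and $L=\OO_C(1)$, and let $u_1,u_2$ be a basis of
$H^0(E)$. The bundle $N^\vee\otimes L$ is the kernel of the map from
$H^0(L)\otimes\OO_C$ to the $1$-jets of $L$. So an element of
$H^1(N)^\vee=H^0(N^\vee\otimes L\otimes E)$ is a tensor
$s_1\otimes u_1+s_2\otimes u_2$, with $s_i\in H^0(L)$, such that locally
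\[
s_1u_1+s_2u_2=s_1'u_1+s_2'u_2=0 .
\]
It follows that $s_1u_1'+s_2u_2'=0$. The Wronskian of $u_1,u_2$ is not identically
zero, so $s_1=s_2=0$. Hence $H^1(N)=0$, and the Hilbert scheme is smooth at $C$.
\end{proof}

\section{Existence of $\HL{g+r-3,g,r}$ and its reducibility}

In this section $\alpha=3$, so that $e=g-r+1$ and $\lambda=3e+g-9$. We put
$\mu:=2g+e-5$. The bound $2r+2$ in Theorem \ref{main} comes from the identity
\begin{equation}\label{threshold}
\mu-\lambda=2r+2-g .
\end{equation}

Let $(C,E)$ be a good pair, and let $\Delta\in C_\delta$ be the base divisor of the
net $|E|$. The moving part maps $C$ with some degree $k$ onto a plane curve of degree
$m\ge2$, so that $e=km+\delta$. Let $\Gamma$ be the normalization of this plane
curve and $\gamma$ its genus. We call the pair \emph{birational} if $k=1$, and
\emph{conic} if $m=2$.

The conic pairs form a closed subset $\T\subset\W$, since they are those for which
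$\operatorname{Sym}^2H^0(E)\to H^0(2E)$ is not injective. Let $\T_k\subset\T$ be the
part with a given $k$. Its members are the good pairs with $|E|=2g^1_k+\Delta$ for a
base-point-free pencil $g^1_k$, and the pair determines both $g^1_k$ and $\Delta$.
So $\T_k$ is parametrized by an open subset of the irreducible space of triples
$(C,g^1_k,\Delta)$, which has dimension $2g+2k-5+\delta=\mu$. By Lemma \ref{key},
this open subset is non-empty if
\begin{equation}\label{range}
4\le k\le e/2\qquad\text{or}\qquad(k,e)=(3,6).
\end{equation}

The parameter count in the next proof is the one underlying
\cite[Proposition 2.1]{I} and \cite[Theorem 2.5]{BFK}.

\begin{prop}\label{count}
\begin{enumerate}
\item At most one component of $\W$ has a birational general member.
\item If $g\ge2r+3$, then $\W$ has at most one component.
\item If $g\le2r+2$, then the closures $\overline{\T_k}$, for $k$ as in
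\eqref{range}, are distinct components of $\W$, and $\overline{\T_k}$ dominates
$\M^1_{g,k}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $(k,m,\gamma,\delta)$; there are finitely many possibilities. Up to finitely
many choices, a pair with these invariants is determined by a member of
$\Sigma_{m,\gamma}$, the branch divisor of $C\to\Gamma$, and $\Delta$. Subtracting
$\dim\PGL(3)=8$ for the choice of coordinates, we see that these pairs form a locus
of dimension at most
\begin{multline*}
(3m+\gamma-1)+\bigl(2g-2-k(2\gamma-2)\bigr)+\delta-8\\
=2g-10+3m+\delta-(2k-1)(\gamma-1).
\end{multline*}
For birational pairs $\gamma=g$, and this number is $\lambda-2\delta$. For conic
pairs $\gamma=0$, and it is $\mu$. In the remaining case $k\ge2$ and $m\ge3$. Since
$h^0(\OO_\Gamma(1))\le h^0(E)=3$, Riemann--Roch gives $\gamma-1\ge m-3\ge0$. The
number is then at most $2g-1+\delta\le2g+e-7<\mu$.

(1) Such a component has dimension at least $\lambda$, so its general member has
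$\delta=0$. The plane models of the members of any dense open subset of it fill a
subset of $\Sigma_{e,g}$ of dimension $\lambda+8$, which is dense by Proposition
\ref{facts}\,(3). A plane model determines the pair, so any two such components
coincide.

(2) By \eqref{threshold}, the non-birational pairs form a locus of dimension at most
$\mu<\lambda$. Hence every component has a birational general member, and (1)
applies.

(3) By \eqref{threshold} we now have $\dim\W\le\mu$. The sets $\T_k$ are disjoint
and irreducible of dimension $\mu$, and $\T_k$ dominates $\G^1_k$.
\end{proof}

We next determine the good pairs of low degree. The obstruction and the surfaces
used here also appear in \cite[Remark 3.2 and Proposition 3.3]{K1}.

\begin{prop}\label{low}
Suppose that $e\le7$.
\begin{enumerate}
\item A good pair which is not birational has $e=6$ and lies in $\T_3$.
\item A birational good pair exists if and only if $e=6$ and $r\in\{4,5\}$, or $e=7$
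and $r\le9$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $k\ge2$ then $m\le3$, so $\gamma\le1$ and $h^0(\OO_\Gamma(1)(q))\ge4$ for
every $q\in\Gamma$. By \eqref{good}, no divisor $\Delta+P$ with $P\in C_2$ can
contain a fibre of $C\to\Gamma$. Hence $k\ge3$, and $k\ge4$ if $\delta>0$. As
$km+\delta\le7$, only $(k,m,\delta)=(3,2,0)$ remains.

(2) A birational pair can exist only if
\[
s:=\binom{e-1}{2}-g=\frac{(e-1)(e-4)}2-r\ge0 ,
\]
which means that $e=6$ and $r\le5$, or $e=7$ and $r\le9$.

If $(e,r)=(6,3)$, then $|K_C-E|$ embeds $C$ in $\PP^3$ with degree and genus $8$.
Since $h^0(\OO_C(2))=9$, the curve lies on a quadric. A smooth octic on a quadric
cone has genus $9$ \cite[IV, 6.4.1]{Ha}, so the quadric is smooth and $C$ has type
$(3,5)$. By adjunction $E=\OO_C(0,2)$, and the pair is conic.

In the other cases, let $S$ be the blow-up of $\PP^2$ at $s$ general points. Let
$\ell$ be the class of a line and $F$ the sum of the exceptional curves. The class
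$H=(e-4)\ell-F$ is that of the conics through $s\le1$ points or of the cubics through
$s\le6$ points, so it is very ample \cite[V, \S4]{Ha}. Hence so is
$2H+(8-e)\ell=e\ell-2F$, and we take a smooth curve $C$ in this class. By adjunction
$C$ has genus $g$ and $K_C=(H+\ell)|_C$. Put $E=\ell|_C$. The class
$C-\ell=2H+(7-e)\ell$ is ample, so $H^0$ and $H^1$ of $\OO_S(\ell-C)$ vanish and
$h^0(E)=h^0(S,\ell)=3$. Finally $K_C-E=H|_C$ is very ample, so $(C,E)$ is a
birational good pair.
\end{proof}

Double covers of plane quartics are used in \cite{K1} to produce a component when
$r$ is large. For small $r$ they have too few moduli to fill a component. They are
still good pairs, however, and that is all we need.

\begin{lem}\label{quartic}
If $e\in\{8,9\}$ and $g\le2r+2$, then some good pair is not conic.
\end{lem}

\begin{proof}
Put $\delta=e-8$. The hypothesis $g\le 2r+2$ reads $g\ge2e-4=12+2\delta$. Take a
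smooth plane quartic $\Gamma$, a line bundle $\eta$ of degree $g-5$ on it, and the
double cover $\pi\colon C\to\Gamma$ defined by a reduced member of $|2\eta|$. Then
$C$ has genus $g$ and $\pi_*\OO_C=\OO_\Gamma\oplus\eta^{-1}$. Choose any
$\Delta\in C_\delta$ and put $E=\pi^*K_\Gamma+\Delta$.

Let $P\in C_2$ and $D=\Delta+P$. Since $\deg(K_\Gamma+\pi_*D)=6+\delta<\deg\eta$, the
projection formula gives
\[
H^0(E+P)\subset H^0\bigl(\pi^*(K_\Gamma+\pi_*D)\bigr)=\pi^*H^0(K_\Gamma+\pi_*D).
\]
So every section of $E+P$ comes from a meromorphic section of $K_\Gamma$, whose polar
divisor $Q$ must satisfy $\pi^*Q\le D$. As $\deg D\le3$ we have $\deg Q\le1$, and
then $Q=0$ by the residue theorem. Thus $H^0(E+P)=\pi^*H^0(K_\Gamma)$. The pair is
therefore good, and its net maps $C$ onto the quartic $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4) and (5)]
Recall that $g=r+e-1$. We go through the values of $e$.

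\smallskip
(a) $e\le5$, that is, $g\le r+4$. Here $\W=\emptyset$ by Proposition \ref{low}.

\smallskip
(b) $e=6$, that is, $g=r+5$. Since $g\le2r+2$, Proposition \ref{count}\,(3) shows
that $\overline{\T_3}\subset\T$ is a component. By Proposition \ref{low}, there is a
good pair outside it exactly when $r\in\{4,5\}$.

\smallskip
(c) $e=7$, that is, $g=r+6$. By Proposition \ref{low}, all good pairs are birational,
and they exist exactly when $r\le9$. In that case $\W$ is irreducible by Proposition
\ref{count}\,(1).

\smallskip
(d) $e\ge8$, that is, $g\ge r+7$. Here $\W\supset\T_4\ne\emptyset$. If $g\ge2r+3$,
then $\W$ is irreducible by Proposition \ref{count}\,(2). If $g\le2r+2$, then
Proposition \ref{count}\,(3) gives a component $\overline{\T_k}$ dominating
$\M^1_{g,k}$ for each $4\le k\le e/2$. The component $\overline{\T_4}$ is not the
only one. For $e\ge10$ there is also $\overline{\T_5}$, and for $e\in\{8,9\}$ Lemma
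\ref{quartic} gives a point of $\W$ outside the closed set
$\T\supset\overline{\T_4}$.
\end{proof}

\end{document}
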